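\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Ex}{\mathbb{E}}

\title{Quantum data hiding at rate one for every access structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $m$ qubits can be hidden among $n$ parties, for any monotone access
structure, with shares of $m+O(1)$ qubits and with exact recovery. The additive
constant depends only on $n$ and the security parameter. Hayden, Leung and Smith
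obtained rate one for threshold structures, with approximate recovery. They
conjectured that every access structure admits a positive rate, and asked whether
their rate is compatible with exact recovery. Our theorem settles both questions.
We also determine the optimal rate for qubits within a factor of two for every
access structure. For classical secrets we determine the optimal share size up to
an additive constant: it is $m/b+O(1)$, where $b$ is the smallest size of a set of
parties that meets all authorized sets.
\end{abstract}

\section{Preliminary}
\subsection{Introduction}
Quantum data hiding was discovered by Terhal, DiVincenzo and Leung \cite{TDL,DLT}.
A secret is encoded in a state shared by several parties, who can learn almost
nothing about it by local operations and classical communication (LOCC). With $n$
parties, one prescribes a family $\cA$ of \emph{authorized sets}. If the members
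of an authorized set communicate quantumly, they should recover the secret, with
classical help from the others. If quantum communication is confined to
unauthorized sets, the secret should stay hidden under unlimited classical
communication among all parties. The \emph{rate} is the asymptotic ratio
\begin{equation}
\frac{\text{number of hidden bits or qubits}}
     {\text{number of qubits in the largest share}}
\end{equation}
for long secrets.

Eggeling and Werner \cite{EW} showed that a bit can be hidden for every access
structure. DiVincenzo, Hayden and Terhal \cite{DHT} combined their states with
quantum secret sharing to hide qubits. This works when no two authorized sets are
disjoint, and it has a multiplicative overhead. Hayden, Leung, Shor and Winter
\cite{HLSW} reached rate one for two parties by using random unitaries. Hayden,
Leung and Smith \cite{HLS} extended this to the \emph{threshold structures}, in
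which the sets of at least $k$ parties are authorized. Their shares have
$m+\log m+O(1)$ qubits, and their recovery is approximate. More recent work on
multiparty hiding \cite{ABL,HK1,HK2} studies the security of a single hidden bit.

The discussion section of \cite{HLS} raises the following two problems.
\begin{enumerate}
\item Can qubits be hidden at a positive rate for every monotone access structure?
The authors expected so. They proposed concatenating threshold schemes, and left
the security of concatenation open.
\item Can their rate be attained with exact recovery?
\end{enumerate}

We answer both questions affirmatively. In fact rate one is attainable for
\emph{every} access structure, and this is the best bound that holds for all of
them. For comparison, in perfect classical secret sharing some access structures
force shares that are $\Omega(n/\log n)$ times as long as the secret
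\cite{Csirmaz}.

More precisely, let $a$ be the smallest size of an authorized set, and let $b$ be
the smallest size of a set that meets all authorized sets. We prove that the
optimal rates satisfy
\begin{equation}\label{eq:rates}
\max\Big\{1,\frac{ab}{a+b}\Big\}\le \mathrm{Rate}_{\rm qubit}(\cA)\le\min\{a,b\},
\qquad \mathrm{Rate}_{\rm bit}(\cA)=b .
\end{equation}
The two bounds for qubits differ by a factor of at most two. For threshold
structures we have $a=k$ and $b=n-k+1$, so \eqref{eq:rates} improves on \cite{HLS}
there as well. For example, the majority structure has qubit rate at least
$(1/4-o(1))n$.

The main theorem is stated in Section \ref{sec:main}, and the estimates behind it
are proved in Section \ref{sec:tech}. Section \ref{sec:compare} compares the
construction with that of \cite{HLS}. Classical secrets are treated in Section
\ref{sec:bits}, and lower bounds on share sizes in Section \ref{sec:lower}.

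\subsection{Hiding scheme}
Logarithms are to base two. We write $x^*$ for the dual of a vector $x$, and
$\tilde I$ for the maximally mixed state. For numbers $q_1,\dots,q_n$ and a set
$S\subseteq[n]$, we put $q(S)=\sum_{i\in S}q_i$.

An \emph{access structure} is a nonempty family $\cA$ of subsets of $[n]$ that is
closed under taking supersets. We assume that every authorized set has at least
two members, so that $a\ge2$. A set is \emph{blocking} if it meets every authorized
set, or equivalently if its complement is unauthorized. A partition of $[n]$ is
\emph{unauthorized} if all its blocks are.

Let $\cP$ be a partition. A \emph{$\cP$-product measurement} is a finite POVM with
elements $M_y=\bigotimes_{B\in\cP}M_{y,B}$, where $M_{y,B}\ge0$ acts on everything
held by the parties in $B$. For a Hermitian operator $X$, define
\begin{equation}
\|X\|_\cP=\sup\sum_y|\Tr M_yX| ,
\end{equation}
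where the supremum is over all such measurements. This bounds the bias of every
LOCC protocol between the blocks. By refining the POVM we may take its elements to
have rank one. We call a state \emph{$\cP$-separable} if it is a mixture of
products over the blocks, and \emph{fully separable} if it is a mixture of
products over the parties.

As in \cite{HLS}, a scheme for $m$ qubits is a channel $\cE$ from $\C^{2^m}$ to $n$
shares, where the $i$-th share consists of $w_i$ qubits. It is
\emph{$\epsilon$-secure} if
\begin{equation}\label{eq:security}
\|\cE(\varphi)-\cE(\varphi')\|_\cP\le\epsilon
\end{equation}
for all states $\varphi,\varphi'$ and all unauthorized partitions $\cP$. A
\emph{decoder} $\cD_S$ for $S\in\cA$ is an LOCC protocol in which $S$ acts as one
laboratory and holds the output, while each other party acts alone. The scheme is
\emph{exact} if every $S\in\cA$ has a decoder with $\cD_S\circ\cE=\mathrm{id}$.
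Schemes for $m$ bits are defined in the same way, with strings $x\in\F_2^m$ as
inputs.

We shall often use that $\sum_y|p_y-p'_y|=2\sum_y(p_y-p'_y)_+$ for probability
vectors $p$ and $p'$.

\section{Hiding qubits}\label{sec:main}
The secret will be encrypted with a classical key. The ciphertext must then be
distributed so that any authorized set can collect it. Two elementary lemmas
provide this.

\begin{lemma}\label{lem:linear}
Let $q_1,\dots,q_n\ge0$ and $k_i=\lceil q_im\rceil+n+1$. There are linear maps
$L_i:\F_2^m\to\F_2^{k_i}$ such that $L_S=(L_i)_{i\in S}$ is injective whenever
$q(S)\ge1$.
\end{lemma}
\begin{proof}
Choose the maps independently and uniformly. If $q(S)\ge1$, then $L_S$ kills some
nonzero vector with probability at most $2^{m-k(S)}\le2^{-n-1}$. There are at most
$2^n$ sets $S$.
\end{proof}

With $(e_z)$ denoting computational bases, these maps define an isometry
\begin{equation}\label{eq:V}
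Ve_z=e_{L_1z}\otimes\cdots\otimes e_{L_nz}\qquad(z\in\F_2^m),
\end{equation}
provided that $q([n])\ge1$. It is a variant of the GHZ encoding of \cite{HBB}.

\begin{lemma}\label{lem:collect}
Every set $S$ with $q(S)\ge1$ can invert $V$ exactly, given classical messages from
the other parties. Moreover, the state $\sigma=V\tilde IV^*$ is fully separable.
\end{lemma}
\begin{proof}
Each party $i\notin S$ measures in the Hadamard basis and announces the outcome
$y_i$. The resulting Kraus operator is a multiple of the map
\[
e_z\mapsto(-1)^{\sum_{i\notin S}y_i\cdot L_iz}\,e_{L_Sz}.
\]
This is an isometry known to $S$, so $S$ can undo it. The state $\sigma$ is
diagonal in the computational basis.
\end{proof}

\begin{thm}[Main theorem]\label{thm:main}
For $n\ge2$ and $0<\epsilon<1$ there is a constant $K=K(n,\epsilon)$ with the
following property. For every access structure on $[n]$ and every $m\ge1$, there is
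an exact $\epsilon$-secure scheme for $m$ qubits with
\begin{equation}
\max_iw_i\le\min\Big\{1,\frac1a+\frac1b\Big\}\,m+K .
\end{equation}
\end{thm}
\begin{proof}
Theorem \ref{thm:general} below gives an exact $\epsilon$-secure scheme with
$w_i\le(q_i+c_i)m+K$ for any nonnegative weights satisfying
\begin{equation}\label{eq:weights}
q(S)\ge1\quad(S\in\cA),\qquad
c(B^c)\ge\min\{1,q(B)\}\quad(B\notin\cA),\qquad
c([n])\ge1 .
\end{equation}
Here $q_i$ measures the $i$-th part of the ciphertext, and $c_i$ the $i$-th part of
the key.

Suppose that $b\ge2$. Take $q_i=1/a$ and $c_i=1/b$. The complement of an
unauthorized set has at least $b$ members, so \eqref{eq:weights} holds. Since
$a\ge2$, we also have $1/a+1/b\le1$.

Suppose that $b=1$. Then some party $j$ belongs to every authorized set. Take
$(q_j,c_j)=(1,0)$, and $(q_i,c_i)=(0,1)$ for $i\ne j$. The first and third
conditions are clear. Let $B$ be unauthorized. If $j\notin B$, then $q(B)=0$. If
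$j\in B$, then $B^c$ contains a party other than $j$, so $c(B^c)\ge1$. Thus
\eqref{eq:weights} holds with $q_i+c_i=1$ for all $i$.
\end{proof}

\begin{rmk}
When $b=1$, the bound $m+K$ is optimal up to the additive constant, by Theorem
\ref{thm:lower}. Also, nothing is lost by assuming $a\ge2$. If a single party is
authorized, there are no unauthorized partitions, and Lemma \ref{lem:collect} with
$q_i=1$ already gives rate one.
\end{rmk}

\section{Technical part}\label{sec:tech}
Each party will hold its part of the key in one of $R$ bases, where $R$ does not
depend on $m$. This is a form of information locking \cite{DHLST,HLSW}. The first
lemma is a version of the known uncertainty relations for random bases
\cite{FHS,Adamczak}, and we include its short proof. The use of a net of fixed
resolution for a norm of $xx^*$ follows \cite[Lemma 3.4]{Fukuda}.

\begin{lemma}\label{lem:bases}
There is an absolute constant $C_0$ such that the following holds for all $d$, all
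$\eta>0$ and all $R\ge C_0\eta^{-2}$. There are $R$ orthonormal bases
$(u_{r,s})_{s=1}^d$ of $\C^d$ such that the states
$\omega_s=\frac1R\sum_{r=1}^Ru_{r,s}u_{r,s}^*$ satisfy
\begin{equation}\label{eq:flat}
\sum_{s=1}^d\Big|\Tr A\omega_s-\frac{\Tr A}{d}\Big|\le\eta\Tr A
\qquad\text{for all }A\ge0 .
\end{equation}
\end{lemma}
\begin{proof}
The left side defines a seminorm $N(A)$ on Hermitian matrices. Let $N_0$ be the
maximum of $N(xx^*)$ over unit vectors $x$. By the spectral theorem,
$N(A)\le N_0\|A\|_1$. Take a $\frac14$-net $\mathcal N$ of the unit sphere with at
most $9^{2d}$ points. Since $\|xx^*-yy^*\|_1\le2\|x-y\|$, we have
$N_0\le\max_{x\in\mathcal N}N(xx^*)+N_0/2$. Hence
\begin{equation}\label{eq:net}
N_0\le2\max_{x\in\mathcal N}N(xx^*).
\end{equation}

Let $u_{r,s}=U_re_s$ for independent Haar unitaries $U_r$, and fix $x$. The vectors
$y_r=U_r^*x$ are independent and uniform on the sphere, and
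\[
N(xx^*)=\sum_s\Big|\frac1R\sum_r|y_r(s)|^2-\frac1d\Big| .
\]
Each $|y_r(s)|^2$ has mean $1/d$ and variance at most $1/d^2$. Therefore
$\Ex N(xx^*)\le R^{-1/2}$. Replacing $(y_r)$ by $(y'_r)$ changes $N(xx^*)$ by at
most
\[
\frac2R\sum_r\|y_r-y_r'\|\le\frac2{\sqrt R}\Big(\sum_r\|y_r-y'_r\|^2\Big)^{1/2}.
\]
By Theorem \ref{thm:levy},
\[
\Pr\{N(xx^*)>(1+t)R^{-1/2}\}\le\exp(-c_0dt^2/4).
\]
For a large absolute constant $t$, this is less than $9^{-2d}$. A union bound and
\eqref{eq:net} give bases with $N_0\le2(1+t)R^{-1/2}$.
\end{proof}

The estimate extends to joint measurements on several registers, because the labels
$s$ are classical.

\begin{lemma}\label{lem:tensor}
Take $p$ registers, of possibly different dimensions, with states $\omega^{(j)}_s$
as in Lemma \ref{lem:bases}. Let $A\ge0$ act on their tensor product, with
$\Tr A\tilde I=1$, and put
\[
f(s_1,\dots,s_p)=\Tr A\big(\omega^{(1)}_{s_1}\otimes\cdots\otimes\omega^{(p)}_{s_p}\big).
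\]
Then $\Ex(1-f)_+\le p\eta/2$ for independent uniform labels $s_1,\dots,s_p$.
\end{lemma}
\begin{proof}
Let $f_j=\Ex[f\mid s_1,\dots,s_j]$. It is obtained by replacing the last $p-j$
factors by $\tilde I$, so $f_0=1$ and $f_p=f$. Fix $s_1,\dots,s_{j-1}$. Then
$f_j=\Tr A'\omega^{(j)}_{s_j}$ for an operator $A'\ge0$ on the $j$-th register with
$\Tr A'\tilde I=f_{j-1}$. By \eqref{eq:flat},
\[
\Ex_{s_j}|f_j-f_{j-1}|\le\eta f_{j-1}.
\]
Taking expectations and summing over $j$ gives $\Ex|f-1|\le p\eta$. Since
$\Ex f=1$, the claim follows.
\end{proof}

Next we hide the choice of bases. This is a string of constant length, so
efficiency does not matter. We use the orthogonal Werner states of \cite{DLT,EW}
together with additive secret sharing.

\begin{lemma}\label{lem:short}
Let $t\ge1$ be an integer and let $0<\delta<1$. There are $n$-party states
$\tau_r$, $r\in\F_2^t$, whose total number of qubits is bounded in terms of $n,t$
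and $\delta$, with the following properties.
\begin{enumerate}
\item Every authorized set can determine $r$ with certainty.
\item For every unauthorized partition $\cP$ there is a $\cP$-separable state
$\tau_\cP$ such that
\begin{equation}\label{eq:short}
\|(\tau_r-\tau_\cP)\otimes\xi\|_\cP\le\delta
\end{equation}
for all $r$ and all fully separable states $\xi$ on additional registers of any
dimension.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be the flip on $\C^d\otimes\C^d$, and put
\[
\pi_0=\frac{I+F}{d(d+1)},\qquad\pi_1=\frac{I-F}{d(d-1)} .
\]
These states are orthogonal. The partial transpose $F^\Gamma$ is $d$ times a
rank-one projection. For $d\ge2$ and $j=0,1$, this gives
\begin{equation}\label{eq:werner}
\|\pi_j^\Gamma\|_1\le1+\frac2d,\qquad\|\pi_j^\Gamma-\tilde I\|_1\le\frac3d .
\end{equation}

For each minimal authorized set $\{i_1<\dots<i_p\}$, independently choose uniform
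strings $r^1,\dots,r^{p-1}\in\F_2^t$ subject to $r^1+\dots+r^{p-1}=r$. Store each
bit of $r^j$ in its own Werner pair, $\pi_0$ or $\pi_1$, shared by the parties
$i_j$ and $i_{j+1}$. Let $\tau_r$ be the resulting state, averaged over the
choices. It consists of at most $G=2^nnt$ pairs. Let $d$ be the smallest power of
two with $d\ge6G/\delta$. An authorized set contains a minimal one and can measure
all the pairs of that set, which proves the first property.

Fix $\cP$. Call a pair \emph{split} if its two holders lie in different blocks.
Replace all split pairs by $\tilde I$. No authorized set lies within a block, so
this erases at least one string $r^j$ of every minimal authorized set. The
remaining strings are uniform and independent, whatever $r$ is. Hence the averaged
state after the replacement does not depend on $r$. We call it $\tau_\cP$. It is
$\cP$-separable because every remaining pair lies within a block.

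To prove \eqref{eq:short}, fix the random choices and replace the split pairs one
at a time. Transposing the factor of one block $B$ takes a $\cP$-product
measurement to a POVM. Therefore
\[
\|X\|_\cP\le\|X^{\Gamma_B}\|_1 .
\]
At each replacement, choose $B$ to contain one holder of the pair being replaced.
The difference of the two consecutive states is a tensor product. After applying
$\Gamma_B$, the factor of this pair has trace norm at most $3/d$, by
\eqref{eq:werner}. Every other pair contributes at most $1+2/d$, and
$\|\xi^{\Gamma_B}\|_1=1$. The total change is thus at most
\[
G\cdot\frac3d\Big(1+\frac2d\Big)^G\le\frac{6G}d\le\delta .
\]
Averaging over the random choices completes the proof.
\end{proof}

The last three lemmas let us lock a long string at an additive cost that does not
depend on its length.

\begin{thm}\label{thm:lock}
For $0<\delta<1$ there is $g=g(n,\delta)$ such that the following holds for all
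positive integers $\ell_1,\dots,\ell_n$. There are states $\Theta_s$, indexed by
$s=(s_1,\dots,s_n)\in\prod_i\F_2^{\ell_i}$, in which party $i$ holds $\ell_i$
qubits and the parties together hold at most $g$ further qubits, with these
properties.
\begin{enumerate}
\item Every authorized set has a decoder that determines $s$ with certainty.
\item For every unauthorized partition $\cP$ there is a state $\Omega_\cP$ such
that
\begin{equation}\label{eq:lock}
\Ex_{s\sim\nu}\sum_y
\Big(\Tr M_y(\Omega_\cP\otimes\xi)-\Tr M_y(\Theta_s\otimes\xi)\Big)_+\le\delta .
\end{equation}
Here $\xi$ is any fully separable state, $(M_y)$ is any $\cP$-product measurement,
and $\nu$ is any distribution under which $s_B=(s_i)_{i\in B}$ is uniform for each
block $B\in\cP$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $\eta=\delta/n$, and let $R$ be the smallest power of two that is at least
$\max\{2,C_0\eta^{-2}\}$. For each $i$, take bases $(u^{(i)}_{r,s})$ and states
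$\omega^{(i)}_s$ from Lemma \ref{lem:bases} in dimension $2^{\ell_i}$. Apply Lemma
\ref{lem:short} with $t=n\log R$, and identify $\F_2^t$ with $[R]^n$. Define
\begin{equation}
\Theta_s=\frac1{R^n}\sum_{r\in[R]^n}\tau_r\otimes
\bigotimes_{i=1}^nu^{(i)}_{r_i,s_i}\big(u^{(i)}_{r_i,s_i}\big)^*,
\qquad\Omega_\cP=\tau_\cP\otimes\tilde I .
\end{equation}
To decode, the authorized set reads $r$ and announces it. Each party $i$ then
measures in basis $r_i$ and reports $s_i$.

Write $\omega_s=\bigotimes_i\omega^{(i)}_{s_i}$. Applying \eqref{eq:short} for each
$r$ and averaging, we get
\[
\|\Theta_s\otimes\xi-\tau_\cP\otimes\omega_s\otimes\xi\|_\cP\le\delta
\qquad\text{for every }s .
\]
So replacing $\Theta_s$ by $\tau_\cP\otimes\omega_s$ changes the left side of
\eqref{eq:lock} by at most $\delta/2$. It remains to bound the new left side by
$\delta/2$.

The state $\tau_\cP\otimes\xi$ is $\cP$-separable. By convexity, we may replace it
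by a product over the blocks. Contracting $M_y$ with this product gives a POVM
$A_y=\bigotimes_BA_{y,B}$ on the registers that carry $\omega_s$. Discard its zero
elements, and put $p_y=\Tr A_y\tilde I$. Then
\[
\Tr A_y\omega_s=p_y\prod_{B\in\cP}f_{y,B}(s_B),
\]
where each $f_{y,B}$ is a function as in Lemma \ref{lem:tensor}. For nonnegative
numbers $f_B$ we have $(1-\prod_Bf_B)_+\le\sum_B(1-f_B)_+$. Since each $s_B$ is
uniform, it follows that
\[
\Ex_{s\sim\nu}\sum_y(p_y-\Tr A_y\omega_s)_+
\le\sum_yp_y\sum_{B\in\cP}\frac{|B|\eta}2=\frac\delta2 .\qedhere
\]
\end{proof}

We now use $s$ as an encryption key. For a fixed key the ciphertext is in general
entangled, so it cannot play the role of $\xi$ in Theorem \ref{thm:lock}. We apply
the theorem to the separable state $\sigma$ instead, and pass to the actual
ciphertext by a one-sided estimate that is uniform over product vectors.

\begin{thm}\label{thm:general}
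For $0<\epsilon<1$ there is $K=K(n,\epsilon)$ such that the following holds. If
nonnegative weights $q_i,c_i$ satisfy \eqref{eq:weights}, then for every $m\ge1$
there is an exact $\epsilon$-secure scheme for $m$ qubits with
$w_i\le(q_i+c_i)m+K$.
\end{thm}
\begin{proof}
\emph{Construction.} Put $\delta=\epsilon/8$. Take $k_i$, $V$ and $\sigma$ from
Section \ref{sec:main}. Let
\[
\ell_i=\lceil c_im\rceil+h,\qquad N=2^{\ell([n])},
\]
where the positive integer $h$ will be chosen in terms of $n$ and $\epsilon$ only.
Take the $N$ states $\Theta_s$ from Theorem \ref{thm:lock}. For each $s$, let $W_s$
be an independent Haar unitary on $\C^{2^m}$, and define
\begin{equation}\label{eq:encoding}
\cE(\varphi)=\frac1N\sum_s\Theta_s\otimes VW_s\varphi W_s^*V^* .
\end{equation}
An authorized set determines $s$ by Theorem \ref{thm:lock}, inverts $V$ by Lemma
\ref{lem:collect}, and applies $W_s^*$. Thus the scheme is exact for every choice
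of the unitaries. Its share sizes satisfy
\[
w_i\le k_i+\ell_i+g\le(q_i+c_i)m+n+3+h+g .
\]
We show that some choice of the unitaries makes it secure.

\medskip
\emph{Counting parameters.} Fix an unauthorized partition $\cP$. For $B\in\cP$,
let $\cK_B$ be the tensor product of the registers of $\Theta_s$ held by $B$ with
the space $\mathrm{span}\{e_{L_Bz}:z\in\F_2^m\}$. All states considered below are
supported on $\bigotimes_B\cK_B$. By \eqref{eq:weights}, and because $B^c$ is
nonempty,
\[
\min\{m,k(B)\}\le c(B^c)m+n(n+2)\le\ell(B^c)-h+n(n+2).
\]
Together with $c([n])\ge1$, this gives
\begin{equation}\label{eq:dim}
\dim\cK_B\le2^{g+n(n+2)-h}N,\qquad2^m\le2^{-h}N .
\end{equation}

For $v=\bigotimes_Bv_B$ with $v_B\in\cK_B$, and a unit vector $x\in\C^{2^m}$, put
\begin{align*}
X_s&=v^*\big(\Theta_s\otimes VW_sxx^*W_s^*V^*\big)v,\\
\mu_s&=v^*(\Theta_s\otimes\sigma)v,\qquad\quad
\beta=v^*(\Omega_\cP\otimes\sigma)v .
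\end{align*}
For $u\ge0$, consider the following condition on the point $(s,W_s)$:
\begin{equation}\label{eq:event}
X_s>u\mu_s\quad\text{and}\quad X_s>u\beta .
\end{equation}
For each point, these are two polynomial inequalities of degree at most $2n+2$ in
the real coordinates of $((v_B)_B,x,u)$. By \eqref{eq:dim}, the number of
coordinates is at most $(2n+3)2^{g+n(n+2)-h}N$. Theorem \ref{thm:warren} shows that
the sets defined by \eqref{eq:event} form a class of VC dimension at most
$K_12^{-h}N$, where $K_1$ depends only on $n$ and $\delta$.

Let $E_s$ denote the event \eqref{eq:event}. The $N$ points $(s,W_s)$ are
independent, so Theorem \ref{thm:vc} gives
\[
\Ex\sup_{v,x,u}\Big|\frac1N\sum_s\big(\mathbf 1_{E_s}-\Pr E_s\big)\Big|
\le C_1\sqrt{K_12^{-h}} .
\]
There are at most $n^n$ partitions. Choose $h$ so that
$n^nC_1\sqrt{K_12^{-h}}\le\delta^2/2$. This choice does not depend on $m$. We can
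then fix unitaries for which
\begin{equation}\label{eq:uniform}
\frac1N\sum_s\mathbf 1_{E_s}\ge\frac1N\sum_s\Pr E_s-\frac{\delta^2}2
\end{equation}
for all $\cP,v,x$ and $u$. In the next step, $\Pr$ and $\Ex$ still refer to Haar
measure.

\medskip
\emph{A lower bound for each outcome.} We claim that
\begin{equation}\label{eq:onesided}
\beta-v^*\cE(xx^*)v\le\frac1N\sum_s(\beta-\mu_s)_++\delta\beta .
\end{equation}
This is clear if $\beta=0$, so assume $\beta>0$. We can write
$X_s=(W_sx)^*Q_s(W_sx)$, where $Q_s\ge0$ does not depend on $W_s$ and
$\Tr Q_s=2^m\mu_s$. Hence
\[
\Ex X_s=\mu_s,\qquad
\Ex X_s^2=\frac{(\Tr Q_s)^2+\Tr Q_s^2}{2^m(2^m+1)}\le2\mu_s^2 .
\]
Put $Y_s=X_s/\max\{\mu_s,\beta\}$. Then $E_s=\{Y_s>u\}$, and
\[
\Ex Y_s=\min\{1,\mu_s/\beta\},\qquad\Ex Y_s^2\le2 .
\]
Since $(y-1/\delta)_+\le\delta y^2/4$, we have
$\Ex\min\{Y_s,1/\delta\}\ge\Ex Y_s-\delta/2$. Integrating \eqref{eq:uniform} over
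$0\le u\le1/\delta$ therefore yields
\[
\frac1N\sum_s\min\{Y_s,1/\delta\}\ge\frac1N\sum_s\min\{1,\mu_s/\beta\}-\delta .
\]
As $X_s\ge\beta Y_s$, we conclude that
\[
v^*\cE(xx^*)v=\frac1N\sum_sX_s\ge\frac1N\sum_s\min\{\beta,\mu_s\}-\delta\beta ,
\]
which is \eqref{eq:onesided}.

\medskip
\emph{Security.} Let $(v_yv_y^*)_y$ be a rank-one $\cP$-product measurement.
Projecting each factor of $v_y$ onto $\cK_B$ does not change $X_s$, $\mu_s$ or
$\beta$. So \eqref{eq:onesided} holds for every $v_y$. Its right side is
nonnegative, and hence also bounds the positive part of its left side. We sum over
$y$ and apply \eqref{eq:lock} to the measurement $(v_yv_y^*)_y$, with $\xi=\sigma$
and uniform $\nu$. This gives
\[
\sum_y\Big(v_y^*(\Omega_\cP\otimes\sigma)v_y-v_y^*\cE(xx^*)v_y\Big)_+\le2\delta .
\]
Thus $\|\cE(\varphi)-\Omega_\cP\otimes\sigma\|_\cP\le4\delta$ for all pure states
$\varphi$, and by convexity for all states. The triangle inequality gives
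\eqref{eq:security}, since $8\delta=\epsilon$.
\end{proof}

\section{The scheme of Hayden, Leung and Smith and ours}\label{sec:compare}
Both schemes apply one unitary from a random list, and both need a list that is
longer than the dimension available to an unauthorized block. In \cite{HLS}, the
parties outside the authorized set measure in fixed bases. The authorized set then
identifies the unitary from its own shares, so the list must also be shorter than
the dimension of those shares. The two requirements are compatible when authorized
sets are larger than unauthorized ones. A general access structure can have a small
authorized set and a much larger unauthorized one.

In \eqref{eq:encoding}, the index of the unitary is spread over all the parties. It
reaches the authorized set through classical messages, so its length is not limited
by the size of that set. The access structure is enforced on the short string that
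names the bases. This division into a short shared key and a long dispersed
ciphertext resembles Krawczyk's computational secret sharing \cite{Krawczyk}, with
locking in place of a computational assumption. Hiding qubits by hiding a classical
encryption key goes back to \cite{DHT}.

The concern about concatenation in \cite{HLS} is that entanglement in one part of
an encoding might be used to attack another part. Our scheme faces the same danger,
because a constant amount of shared entanglement would reveal the short string. The
estimate \eqref{eq:onesided} rules this out. It reduces security to a question
about $\Theta_s\otimes\sigma$, where the ciphertext has been replaced by a
separable state. Only a lower bound on outcome probabilities is needed, so unusually
large terms can be truncated. The use of VC theory for lower bounds of this kind is
in the spirit of the small-ball method \cite{KM}.

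Our decoder uses one more classical message than theirs, since the authorized set
must announce the bases before the others measure. The definition in \cite{HLS}
allows this.

\section{Hiding bits}\label{sec:bits}
For a classical secret there is no quantum ciphertext to collect, and only the
blocking sets matter.

\begin{thm}\label{thm:bits}
For $0<\epsilon<1$ there is $K=K(n,\epsilon)$ such that the following holds. Let
$c_1,\dots,c_n\ge0$ satisfy $c(U)\ge1$ for every blocking set $U$. Then for every
$m\ge1$ there is an exact $\epsilon$-secure scheme for $m$ bits with
$w_i\le c_im+K$. In particular, shares of at most $m/b+K$ qubits suffice.
\end{thm}
\begin{proof}
Put $\ell_i=\lceil c_im\rceil+n+1$. Apply Lemma \ref{lem:linear} to the weights
$c_i$ and transpose the maps. We obtain $H_i:\F_2^{\ell_i}\to\F_2^m$ such that
$s_U\mapsto\sum_{i\in U}H_is_i$ is onto for every blocking set $U$. Let $\nu_x$ be
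the uniform distribution on the solutions of $\sum_iH_is_i=x$. Take $\Theta_s$ from
Theorem \ref{thm:lock} with $\delta=\epsilon/4$, and set
\[
\cE(x)=\Ex_{s\sim\nu_x}\Theta_s .
\]
An authorized set determines $s$, and hence $x$.

If $B$ is unauthorized, then $B^c$ is blocking. So every value of $s_B$ extends to
the same number of solutions, and $s_B$ is uniform under $\nu_x$. By
\eqref{eq:lock} and convexity, $\|\cE(x)-\Omega_\cP\|_\cP\le2\delta$ for every $x$
and every unauthorized $\cP$. The triangle inequality finishes the proof.
\end{proof}

\section{Lower bounds on share sizes}\label{sec:lower}
The following bounds hold even for approximate recovery. The proof of the first
combines the pinching inequality with the smoothing operator of Datta and Renner
\cite{DR}.

\begin{thm}\label{thm:lower}
Consider a $\frac15$-secure scheme for $m$ bits or $m$ qubits. Suppose that every
authorized set has a decoder that recovers each string, or each pure state, with
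fidelity at least $\frac9{10}$. Then
\[
w(U)\ge m-2\qquad\text{for every blocking set }U .
\]
For qubits we also have $w(S)\ge m$ for every authorized set $S$.
\end{thm}
\begin{proof}
Let $\rho_x$ be the encoding of the string or basis state $x\in\F_2^m$. There is a
POVM $(\Lambda_x)$ with $\Tr\Lambda_x\rho_x\ge\frac9{10}$ for all $x$. Let $\Delta$
dephase the shares of $U$ in the computational basis, and put $D=2^{w(U)}$. The map
$\Delta$ is an average of $D$ unitary conjugations, one of which is the identity.
Hence $\rho_x\le D\,\Delta(\rho_x)$.

Consider the unauthorized partition into $U^c$ and the singletons of $U$. The
members of $U$ can measure and send their outcomes to $U^c$, which can then perform
any measurement. Security therefore gives $\|\Delta(\rho_x)-\alpha\|_1\le\frac15$,
where $\alpha=\Delta(\rho_0)$. Let $P_x$ be the positive part of
$\Delta(\rho_x)-\alpha$. Then $\Delta(\rho_x)\le\alpha+P_x$ and
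$\Tr P_x\le\frac1{10}$. Put
\[
J=\alpha^{1/2}(\alpha+P_x)^{-1/2},
\]
with the inverse taken on the support. This is a contraction with $\Delta(J)=J$ and
$J\rho_xJ^*\le D\alpha$. The operator $T=2I-J-J^*$ is positive and fixed by
$\Delta$. Therefore
\begin{align*}
\|(I-J)\rho_x^{1/2}\|_2^2
&\le\Tr T\rho_x=\Tr T\Delta(\rho_x)\le\Tr T(\alpha+P_x)\\
&=2+2\Tr P_x-2\Tr\alpha^{1/2}(\alpha+P_x)^{1/2}\le\tfrac15 ,
\end{align*}
where the last step uses operator monotonicity of the square root. It follows that
\[
\sqrt{D\Tr\Lambda_x\alpha}\ge\|\Lambda_x^{1/2}J\rho_x^{1/2}\|_2
\ge\sqrt{9/10}-\sqrt{1/5}>\tfrac12 .
\]
Squaring and summing over $x$ gives $D\ge2^{m-2}$.

For the second assertion, encode half of a maximally entangled state, and regard
the other half as lying outside $S$. The Schmidt number between $S$ and the rest is
at most $2^{w(S)}$, and the decoder cannot increase it. Hence the entanglement
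fidelity $F_e$ of $\cD_S\circ\cE$ is at most $2^{w(S)-m}$ \cite{TH}. The average
fidelity on pure states equals $(2^mF_e+1)/(2^m+1)$ \cite{HHH}. As this is at least
$\frac9{10}$, we get $F_e\ge\frac{17}{20}>\frac12$. Since $w(S)$ is an integer,
$w(S)\ge m$.
\end{proof}

Theorems \ref{thm:main}, \ref{thm:bits} and \ref{thm:lower} prove \eqref{eq:rates}
for every fixed $0<\epsilon\le\frac15$. For bits they also describe all
asymptotically achievable share sizes: sizes $c_im+o(m)$ are possible if and only
if $c(U)\ge1$ for every blocking set $U$.

\section{Concluding remark}
Every access structure admits quantum data hiding with exact recovery and with
shares that exceed the size of the secret by at most a constant. Some questions
remain.
1) For $b\ge2$ we have determined the qubit rate only within a factor of two. What
is its exact value?
2) Our constant $K$ is exponential in $n$, because Lemma \ref{lem:short} treats
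each minimal authorized set separately. Can it be made polynomial?
3) Can the same rates be reached by explicit schemes, or by decoders that use only
one-way classical communication?

\appendix
\section{Results from concentration of measure and VC theory}
We state the three standard results used in Section \ref{sec:tech}. The first is
L\'evy's lemma for a product of spheres. It follows from the logarithmic Sobolev
inequality on the sphere by tensorization; see \cite[Chapter 5]{Ledoux}.

\begin{thm}\label{thm:levy}
Let $y_1,\dots,y_R$ be independent and uniform on the unit sphere of $\C^d$. Let
$f(y_1,\dots,y_R)$ be $L$-Lipschitz for the metric
$(\sum_r\|y_r-y_r'\|^2)^{1/2}$. Then, for all $t>0$,
\[
\Pr\{f>\Ex f+t\}\le\exp(-c_0dt^2/L^2),
\]
where $c_0>0$ is an absolute constant.
\end{thm}

The \emph{VC dimension} of a class of sets is the largest size of a finite set all
of whose subsets are cut out by the class. The next bound is due to Goldberg and
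Jerrum \cite{GJ}. It rests on Warren's count of sign patterns \cite{Warren}.

\begin{thm}\label{thm:warren}
For each point $z$ of a set, let $p_z$ and $p'_z$ be real polynomials on $\R^k$ of
degree at most $D$, where $D\ge1$. Then the class of sets
\[
\{z:p_z(\theta)>0\text{ and }p'_z(\theta)>0\},\qquad\theta\in\R^k,
\]
has VC dimension at most $2k\log(16eD)$.
\end{thm}

The last result is the uniform law of large numbers for VC classes. It is stated
for identically distributed points in \cite[Theorem 8.3.23]{Vershynin}. The proof
there, by symmetrization and Dudley's inequality for a fixed sample, uses only
independence. The usual measurability conditions hold in our application, where
the class is a Borel family with a Euclidean parameter.

\begin{thm}\label{thm:vc}
Let $Z_1,\dots,Z_N$ be independent random points, and let $\mathcal F$ be a class
of sets of VC dimension at most $k$, where $k\ge1$. Then
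\[
\Ex\sup_{F\in\mathcal F}
\Big|\frac1N\sum_{j=1}^N\big(\mathbf 1_F(Z_j)-\Pr\{Z_j\in F\}\big)\Big|
\le C_1\sqrt{k/N},
\]
where $C_1$ is an absolute constant.
\end{thm}

\end{document}
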